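\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gtn}{{\mathfrak n}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lc}{{\rm lc}}
\newcommand{\betaa}{\beta_{\rm s}^*}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for spectral types of semialgebraic sets]{A short proof of the classification\\ of semialgebraic sets by their rings of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P10, 54C30}
\keywords{Semialgebraic function, endpoint, Zariski spectrum, maximal spectrum}

\begin{abstract}
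Fernando and Gamboa showed that a semialgebraic set can be recovered from its ring of continuous semialgebraic functions and, apart from its finitely many endpoints, from the subring of bounded ones. We give a short self-contained proof, based on one observation. If $f$ and $g$ are the distances to two segments of the set that meet in a single point, then $f^2+g^2$ does not divide $f^2$, whereas this divisibility always holds for functions without common zeros. Neither chains of prime ideals nor the theory of real closed rings are needed. The same argument handles arbitrary homeomorphisms of Zariski spectra. We also prove directly the companion theorem on maximal spectra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M\subset\R^m$ and $N\subset\R^n$ be semialgebraic sets, that is, sets described by finitely many polynomial equalities and inequalities. We call a map \emph{semialgebraic} when it is continuous and has a semialgebraic graph. The real valued semialgebraic maps on $M$ form a ring $\Ss(M)$, and the bounded ones form a subring $\Ss^*(M)$. A point $p\in M$ is an \emph{endpoint} if some open neighborhood of $p$ in $M$ admits a semialgebraic homeomorphism onto $[0,1)$ sending $p$ to $0$. We write $\eta(M)$ for the set of endpoints, $M_{\lc}$ for the set of points at which $M$ is locally compact, and $\betaa M$ for the maximal spectrum of $\Ss^*(M)$, which contains $M$ in the usual way.

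\subsection*{Main results}
We give new proofs of the main theorems of Fernando and Gamboa \cite{fg1}. Isomorphisms are isomorphisms of rings and are not assumed to be $\R$-linear.

\begin{mthm}[Spectral type]\label{A}
One has $\Ss(N)\cong\Ss(M)$ exactly when there is a semialgebraic homeomorphism $N\to M$.
\end{mthm}

\begin{mthm}[Bounded spectral type]\label{B}
One has $\Ss^*(N)\cong\Ss^*(M)$ exactly when there is a semialgebraic homeomorphism $N\setminus\eta(N)\to M\setminus\eta(M)$.
\end{mthm}

\begin{mthm}[Comparison]\label{C}
One has $\Ss(N)\cong\Ss^*(M)$ exactly when $N$ is compact and there is a semialgebraic homeomorphism $N\setminus\eta(N)\to M\setminus\eta(M)$.
\end{mthm}

\begin{mthm}[Maximal spectral type]\label{D}
Every homeomorphism $\betaa N\to\betaa M$ carries $N_{\lc}\setminus\eta(N_{\lc})$ onto $M_{\lc}\setminus\eta(M_{\lc})$.
\end{mthm}

The proofs of Theorems \ref{A}--\ref{C} in \cite{fg1} rest on the computation of Krull dimensions \cite{fg4} and on the structure of chains of prime ideals \cite{fe}. Later, the same authors recorded a short elementary proof of Theorem \ref{A}, which they trace back to Schwartz, and of its version for Zariski spectra \cite[\S1.1, \S1.3]{fg2}. We reuse that argument and claim no novelty for it.

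The difficulty lies in Theorem \ref{B}, because a bounded function without zeros need not be a unit of $\Ss^*(M)$. The shortest earlier proof we know is the one in \cite[\S1.2]{fg2}. It reduces to Theorem \ref{A} by means of two results on real closed rings: the existence of convex closures \cite[\S11]{t}, and Schwartz's theorem that the convex closure of $\Ss^*(M)$ is $\Ss(M\setminus\eta(M))$, see \cite{s}. The version for Zariski spectra is obtained in \cite{fg2} by determining all closed branching points of the spectrum, or all maximal ideals that are Jacobson radicals of principal ideals.

None of this is required. Let $\phi:\Ss^*(N)\to\Ss^*(M)$ be an isomorphism and let $p\in N$ be neither isolated nor an endpoint. Once triangulated, $N$ contains two segments that meet only at $p$. Let $f,g$ be the distances to them. Then \emph{$f^2+g^2$ does not divide $f^2$}, because the quotient would be $0$ along one segment and $1$ along the other. Hence \emph{$\phi(f)$ and $\phi(g)$ have a common zero $q\in M$}, for otherwise $\phi(f)^2/(\phi(f)^2+\phi(g)^2)$ would belong to $\Ss^*(M)$. The ideal of $p$ is the only maximal ideal containing $f$ and $g$, so $\phi$ carries it to the ideal of $q$. The map $p\mapsto q$ is the homeomorphism of Theorem \ref{B}.

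Several ingredients are borrowed. Two branches through $p$ are already used in \cite[Thm.~2.4]{fg1}, there to produce two prime ideals of coheight one. The quotient above is the classical device for separating disjoint zero sets \cite[1.15]{gj}, and functions that separate branches at a point occur for another purpose in \cite{dt}. Semialgebraicity is read off from the coordinate functions as in \cite[Lem.~2.3]{fg1}. For Theorem \ref{D} we keep the strategy of \cite[Lem.~4.1]{fg1}, which is to look at metrizable neighborhoods, but one explicit function replaces the appeal to the metrizability theorem \cite[5.17]{fg3}. No result of these papers is assumed below.

\subsection*{Structure of the article}
Section \ref{s1} states the textbook facts we use and proves some routine consequences. Section \ref{s2} contains the key Lemma \ref{key} and deduces Theorems \ref{A}--\ref{C}, together with the statements on Zariski spectra in \cite[Thms.~2.1, 2.4, 2.7]{fg1}. Section \ref{s3} proves Theorem \ref{D}. Subsection \ref{max} is not needed for Theorems \ref{A}--\ref{C}.

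\section{Preliminaries on semialgebraic sets and their spectra}\label{s1}

The symbol $\Ss^\diamond(M)$ stands for either $\Ss(M)$ or $\Ss^*(M)$. Besides the usual closure properties of semialgebraic functions, including distance functions \cite[\S2.2]{bcr}, we use two facts.
\begin{itemize}
\item[(T)] Given a compact semialgebraic set and finitely many semialgebraic subsets, there is a semialgebraic homeomorphism onto a finite simplicial complex that turns each subset into a union of open simplices \cite[9.2.1]{bcr}.
\item[(L)] A bounded semialgebraic function on $(0,1]$ has a limit at $0$ \cite[2.5.3]{bcr}.
\end{itemize}

\subsection{Endpoints}
All our statements are invariant under semialgebraic homeomorphisms. Applying $x\mapsto x/(1+\|x\|)$ and then (T), \emph{we assume from now on that $M$ and $N$ are unions of open simplices of finite complexes}. In particular they are bounded, so functions in $\Ss(\R^m)$ restrict to functions in $\Ss^*(M)$.

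\begin{lem}\label{end}
{\rm(i)} Each $p\in M$ is an isolated point, an endpoint, or the only common point of two nondegenerate segments $[p,b],[p,c]\subset M$.

{\rm(ii)} The set $\eta(M)$ is finite, $M\setminus\eta(M)$ has no endpoints, and restriction is an isomorphism $\Ss^*(M)\to\Ss^*(M\setminus\eta(M))$.
\end{lem}
\begin{proof}
(i) As $M$ is described by the signs of finitely many affine functions, it meets a small closed ball centered at $p$ in the union of $\{p\}$ and a family of radii. The three cases arise when this family has no, one, or several members.

(ii) An endpoint is not interior to an arc in $M$, so it is a vertex. Thus $\eta(M)$ is finite, and removing it does not alter small neighborhoods of the other points. Restriction is injective because endpoints are not isolated, and it is surjective by (L).
\end{proof}

\subsection{Zariski spectra}
The sets $\Dd(f):=\{\gtp:f\notin\gtp\}$ are quasi-compact and form a basis of $\Spec\Ss^\diamond(M)$. We identify $p\in M$ with the maximal ideal of functions vanishing at $p$. Then $\Dd(f)\cap M=\{f\neq0\}$, which makes the Euclidean space $M$ a dense subspace of the spectrum. A function without zeros is a unit of $\Ss(M)$, and a function of $\Ss^\diamond(M)$ bounded away from zero is a unit of $\Ss^\diamond(M)$.

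\begin{lem}\label{spec}
{\rm(i)} If $p\in M$ is the only zero of $u\in\Ss(\R^m)$, then $p$ is the only maximal ideal of $\Ss^\diamond(M)$ that contains $u|_M$.

{\rm(ii)} Every quasi-compact open subset of $\Spec\Ss^\diamond(M)$ has the form $\Dd(f)$.
\end{lem}
\begin{proof}
(i) Let $f\in\Ss^\diamond(M)$ with $f(p)\neq0$. Then $f$ is bounded away from zero near $p$, and $u$ is so on the rest of the bounded set $M$. Hence $f^2+u^2$ is a unit, and no proper ideal containing $u|_M$ contains $f$.

(ii) It suffices to see that $\Dd(f)\cup\Dd(g)=\Dd(f^2+g^2)$. This holds because $f^2+g^2$ divides $f^3$ and $g^3$: the quotients, extended by $0$, are dominated by $|f|$ and $|g|$, so they belong to $\Ss^\diamond(M)$.
\end{proof}

\subsection{Maximal spectra}\label{max}
We recall the standard description of $\betaa M$. Given $\xi\in\betaa M$ and $f\in\Ss^*(M)$, \emph{there is a unique real number $\widehat f(\xi)$ with $f-\widehat f(\xi)\in\xi$.} Uniqueness is clear. If there were none, then for each $c\in\R$ the ideal $\xi$ would contain a function $1-u_c\cdot(f-c)$ with $u_c$ bounded, and this function exceeds $1/2$ wherever $f$ is close to $c$. Since $f(M)$ has compact closure, a finite sum of squares of such functions would be a unit.

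The homomorphism $f\mapsto\widehat f(\xi)$ preserves order and absolute values, because nonnegative functions are squares. Hence $\{\widehat f>r\}=\betaa M\cap\Dd(f-r+|f-r|)$ for $r\in\R$, and likewise for $-f$, so $\widehat f$ is a continuous extension of $f$. The sets $\{\widehat f\neq0\}$ form a basis of $\betaa M$, and the functions $\widehat f$ separate points. As every maximal spectrum is quasi-compact, $\betaa M$ is a compact Hausdorff space in which $M$ is dense.

\section{Homeomorphisms between Zariski spectra}\label{s2}

Let $A$ be one of the rings $\Ss(N)$, $\Ss^*(N)$ and let $B$ be one of $\Ss(M)$, $\Ss^*(M)$. A homeomorphism $\gamma:\Spec A\to\Spec B$ preserves maximal ideals, since these are the closed points. By Lemma \ref{spec}(ii), for each $f\in A$ there is $f'\in B$ such that
\begin{equation}\label{prime}
f\in\gtp\iff f'\in\gamma(\gtp)\qquad\text{for all }\gtp\in\Spec A.
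\end{equation}
If $\gamma(\gtp)=\phi(\gtp)$ for an isomorphism $\phi:A\to B$, one simply takes $f':=\phi(f)$.

\begin{lem}\label{key}
We have $\gamma(N\setminus\eta(N))\subset M$. If $B=\Ss(M)$, then $\gamma(N)\subset M$.
\end{lem}
\begin{proof}
Let $p\in N\setminus\eta(N)$. If $p$ is isolated, its characteristic function $e\in A$ annihilates the ideal of $p$, so $\Dd(e)=\{p\}$. Then $\gamma(p)$ is isolated in $\Spec B$ and lies in the dense subset $M$.

Otherwise, by Lemma \ref{end}(i), two segments $I,J\subset N$ meet exactly at $p$. Put $f:=\dist(\cdot,I)$ and $g:=\dist(\cdot,J)$. By Lemma \ref{spec}(i) applied to $f^2+g^2$, the only maximal ideal of $A$ containing $f$ and $g$ is $p$. So the only maximal ideal of $B$ containing $f'$ and $g'$ is $\gamma(p)$, and it is enough to show that $f'$ and $g'$ have a common zero in $M$. If they have none, then
$$
h:=\frac{f'^{\,2}}{f'^{\,2}+g'^{\,2}}\in\Ss^*(M)\subset B\qquad\text{and}\qquad h\,g'^{\,2}=(1-h)f'^{\,2}.
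$$
For $y\in I\setminus\{p\}$ the prime ideal $\gamma(y)$ contains $f'$ but not $g'$, so it contains $h$. Likewise $\gamma(y)$ contains $1-h$ for $y\in J\setminus\{p\}$. Both conditions are closed, so $\gamma(p)$ contains $h$ and $1-h$, which is absurd.

Finally, let $B=\Ss(M)$, take any $p\in N$ and put $d:=\dist(\cdot,p)$. By Lemma \ref{spec}(i), the only maximal ideal containing $d'$ is $\gamma(p)$. Not being a unit, $d'$ has a zero in $M$, and this zero is $\gamma(p)$.
\end{proof}

\begin{thm}\label{main}
{\rm(i)} A homeomorphism $\gamma:\Spec\Ss(N)\to\Spec\Ss(M)$ restricts to a homeomorphism $N\to M$.

{\rm(ii)} A homeomorphism $\gamma:\Spec\Ss^*(N)\to\Spec\Ss^*(M)$ restricts to a homeomorphism $N\setminus\eta(N)\to M\setminus\eta(M)$.

In both cases the restriction is semialgebraic if $\gamma$ is induced by a ring isomorphism.
\end{thm}
\begin{proof}
In case (ii) we may assume by Lemma \ref{end}(ii) that $N$ and $M$ have no endpoints. In both cases Lemma \ref{key}, applied to $\gamma$ and $\gamma^{-1}$, now gives $\gamma(N)=M$.

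Suppose $\gamma$ is induced by $\phi:\Ss^\diamond(N)\to\Ss^\diamond(M)$, and let $p\in N$ and $q:=\gamma(p)$. The map $r\mapsto\phi(r)(q)$ is a ring endomorphism of $\R$, hence the identity. If $y_1,\ldots,y_n$ are the coordinate functions of $N$, then $y_j-p_j$ vanishes at $p$, so $\phi(y_j)(q)=\phi(p_j)(q)=p_j$. Thus the inverse of $\gamma|_N$ is the semialgebraic map $(\phi(y_1),\ldots,\phi(y_n))$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
A ring isomorphism yields the required semialgebraic homeomorphism by Theorem \ref{main}. Conversely, composition with a semialgebraic homeomorphism is a ring isomorphism that preserves boundedness; for Theorem \ref{B}, combine it with Lemma \ref{end}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In either ring, a function $f$ is bounded if and only if $k-f^2$ is a square for some integer $k$. Hence $\Ss(N)\cong\Ss^*(M)$ forces $\Ss(N)=\Ss^*(N)$. Then the bounded set $N$ is compact, since otherwise $1/\dist(\cdot,a)$ would be unbounded for some $a\notin N$. Conversely, $\Ss(N)=\Ss^*(N)$ if $N$ is compact. So the statement reduces to Theorem \ref{B}.
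\end{proof}

The comparison theorem also has a version for Zariski spectra.

\begin{prop}\label{mixed}
If there is a homeomorphism $\gamma:\Spec\Ss(N)\to\Spec\Ss^*(M)$, then $N$ is compact and $N\setminus\eta(N)$ is homeomorphic to $M\setminus\eta(M)$.
\end{prop}
\begin{proof}
Let $\gtn$ be a maximal ideal of $\Ss(N)$. By \ref{max}, the ideal $\gamma(\gtn)$ contains $d:=\sum_i(x_i-a_i)^2$ for some $a\in\R^m$. Let $g\in\gtn$ correspond to $d$ under $\gamma^{-1}$ as in \eqref{prime}. By Lemma \ref{key}, $\gamma$ maps the zeros of $g$ in $N\setminus\eta(N)$ injectively to zeros of $d$ in $M$. So $g$ has finitely many zeros. If $\gtn\notin N$, choose for each zero $z$ a function $f_z\in\gtn$ with $f_z(z)\neq0$. Then $g^2+\sum_zf_z^2\in\gtn$ is a unit, which is impossible.

Thus $N$ is the whole maximal spectrum of $\Ss(N)$, so it is compact. Now $\Ss(N)=\Ss^*(N)$ and Theorem \ref{main}(ii) applies.
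\end{proof}

\section{Homeomorphisms between maximal spectra}\label{s3}

Call a segment $L=(a,b]\subset M$ \emph{free} if $a\notin M$. By (L), taking the limit at $a$ along $L$ is a homomorphism of $\Ss^*(M)$ onto $\R$. Its kernel $e_L\in\betaa M$ contains $\dist(\cdot,a)$, so $e_L\notin M$. By \ref{max}, the points of $L$ converge to $e_L$ as they approach $a$. Hence the closure of $L$ in $\betaa M$ is the arc $L\cup\{e_L\}$, and $e_L$ is one of its two ends. The function
$$
g_L(x):=\min\Big\{1,\frac{\dist(x,L)}{\|x-a\|^2}\Big\}
$$
belongs to $\Ss^*(M)$. For every free segment $L'=(a',b']$ disjoint from $L$ it satisfies
\begin{equation}\label{sep}
\widehat{g_L}(e_L)=0,\qquad\widehat{g_L}(e_{L'})>0,\qquad\text{and}\quad\widehat{g_L}(e_{L'})=1\ \text{ if }a'=a.
\end{equation}
Indeed, if $a'=a$, the two directions differ, so $\dist(x,L)\geq c\|x-a\|$ on $L'$ for some $c>0$. If $a'\neq a$, then $a'\notin[a,b]$ because $a'\notin M$.

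\begin{lem}\label{metr}
Let $\xi\in\betaa M$ have a metrizable neighborhood $W$. Then either $\xi\in M_{\lc}$, or some neighborhood of $\xi$ is an arc with $\xi$ as one of its ends.
\end{lem}
\begin{proof}
Choose $f\in\Ss^*(M)$ with $\widehat f(\xi)=2$ and $\{\widehat f\neq0\}\subset W$. Let $Z:=\{f\geq1\}\subset M$ and let $\overline Z$ be its closure in $\betaa M$. As $M$ is dense, $\{\widehat f>1\}\subset\overline Z\subset W$, so $\overline Z$ is a compact metrizable neighborhood of $\xi$. By (T) we may assume that $Z$, like $M$, is a union of open simplices.

We claim that $Z$ contains the Euclidean closure of each open simplex $\sigma\subset Z$ of dimension $\geq2$. Suppose a point $a$ of this closure is not in $Z$. Then $a\notin M$, since $Z$ is closed in $M$. Take a segment $[b,c]\subset\sigma$ with $a,b,c$ not collinear. The segments $(a,u]\subset\sigma$, for $u\in[b,c]$, are free and pairwise disjoint. By \eqref{sep} the points $e_{(a,u]}$ form an uncountable discrete subspace of $\overline Z$. This is impossible in a compact metrizable space, and the claim follows.

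From each open edge contained in $Z$, cut off the third adjacent to each of its vertices not in $M$. By the claim we obtain $Z=K\cup L_1\cup\cdots\cup L_r$, where $K$ is compact and the $L_i$ are pairwise disjoint free segments. Therefore
$$
\overline Z=K\cup\bigcup_{i=1}^r(L_i\cup\{e_{L_i}\})=Z\cup\{e_{L_1},\ldots,e_{L_r}\}.
$$
In particular $Z$ is open in $\overline Z$, hence locally compact. If $\xi\in Z$, then $Z$ is a neighborhood of $\xi$ in $M$, so $\xi\in M_{\lc}$. Otherwise $\xi=e_{L_i}$ for some $i$. By \eqref{sep} this point lies in none of the closed sets $K$ and $L_j\cup\{e_{L_j}\}$ with $j\neq i$, so the arc $L_i\cup\{e_{L_i}\}$ is a neighborhood of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The set $M_{\lc}$ is open in $M$ and contains $\eta(M)$, so $M_{\lc}\setminus\eta(M_{\lc})=(M\setminus\eta(M))_{\lc}$, and the same holds for $N$. By Lemma \ref{end}(ii) we may therefore assume that $N$ and $M$ have no endpoints. By symmetry it suffices to prove that a homeomorphism $\gamma:\betaa N\to\betaa M$ maps each $p\in N_{\lc}$ into $M_{\lc}$.

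A compact neighborhood $C$ of $p$ in $N$ is also a neighborhood of $p$ in $\betaa N$. Indeed, if $U\subset\betaa N$ is open and $U\cap N\subset C$, then $U\subset C$, because $N$ is dense and $C$ is closed. Hence $\gamma(C)$ is a metrizable neighborhood of $\gamma(p)$. By Lemma \ref{end}(i), the point $p$ is either isolated in $N$, and then also in $\betaa N$ (take $C=\{p\}$), or interior to an arc. So $\gamma(p)$ is isolated or interior to an arc. This excludes the second alternative of Lemma \ref{metr}, and $\gamma(p)\in M_{\lc}$.
\end{proof}

\end{document}
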